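\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ara}{\operatorname{ara}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Arithmetical rank of Segre products and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the variety of tensors of rank at most one in $\KK^{n_1}\otimes\cdots\otimes\KK^{n_m}$ has arithmetical rank $n_1\cdots n_m-3$, for any number $m\geq 2$ of factors and in any characteristic. The same formula, ambient dimension minus three, holds for the cones over Segre products of Grassmannians and over many flag varieties. The main tool is a gluing theorem for set-theoretic equations. We also show that in characteristic zero a Veronese variety of degree at least two in $\PP^N$ is the intersection of $N-1$ hypersurfaces, and not of fewer.
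\end{abstract}

\maketitle

\section*{Introduction}

The arithmetical rank of an affine variety is the least number of polynomials needed to define it set-theoretically. In $n$-space it is at most $n$, and for a non-zero cone it is at most $n-1$, by \cite{EE} and \cite{St}. Its exact value is known for few families. Bruns and Schw\"anzl computed it for determinantal varieties in \cite{BS}. In particular, they proved that the $n_1\times n_2$ matrices of rank at most one, which form the cone over a Segre product of two projective spaces, need exactly $n_1n_2-3$ equations. Symmetric and alternating matrices are treated in \cite{Ba1}, and scrolls in \cite{BV}. For recent results on nullcones and residual intersections, see \cite{BMM} and \cite{BPW}.

Other Segre products have been studied by Singh and Walther \cite{SW} and by Varbaro \cite{Va}, who consider a projective space times certain hypersurfaces. Varbaro also shows that a product of two smooth varieties of positive dimension in $\PP^N$ cannot be defined by fewer than $N-2$ forms. The difficulty lies in constructing that few equations. The construction in \cite{BS} comes from the straightening law on the minors of a matrix. To the best of our knowledge, the arithmetical rank has not been determined for products of three or more projective spaces in general, not even for products of lines.

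In this work we solve this problem. We show that
\[
\ara\{u_1\otimes\cdots\otimes u_m \mid u_i\in\KK^{n_i}\}=n_1\cdots n_m-3
\]
for all $m\geq2$ and $n_i\geq 2$, over any algebraically closed field $\KK$. This is a special case of Theorem \ref{theo:main}, which covers all Segre products of at least two minimally embedded rational homogeneous varieties of Picard rank one, as well as many partial flag varieties.

In Section \ref{sec:gluing}, we prove two results that bound the number of equations of a union. The first attaches an affine piece to a hypersurface section (Lemma \ref{lem:one}). The second attaches a piece along the zero set of two functions (Theorem \ref{theo:gluing}), and it is the main new ingredient. In Section \ref{sec:threefolds}, we find equations for three Segre threefolds in the form required by the gluing theorem.

In Section \ref{sec:cells}, we show that Schubert cells of large dimension can be attached at no extra cost. It follows that every linearly normal rational homogeneous variety in $\PP^N$ is defined by $N-1$ forms. This bound is sharp when the polarization is divisible by a prime different from the characteristic (Theorem \ref{theo:veronese}). In particular, we obtain the arithmetical rank of all Veronese varieties in characteristic zero. The quadratic case is in \cite{Ba1}, and degrees that are prime powers are studied in \cite{Ba2}.

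The last section contains the proof of the main theorem. The equations it provides are in general not homogeneous: we determine the arithmetical rank of the affine cone, that is, of its ideal in the polynomial ring. Whether forms suffice is left open in Question \ref{question}.

\section{Preliminaries}

Throughout, $\KK$ is an algebraically closed field and all rings are commutative and Noetherian. We write $\VV(\cdot)$ for zero sets. If $X$ is a closed subset of a finite-dimensional vector space $L$, then $\ara X$ is the least number of polynomials on $L$ whose zero set is $X$. For a closed set $Z\subseteq\PP(L)$, we denote by $\widehat Z\subseteq L$ its affine cone and by $\langle Z\rangle$ the linear span of $\widehat Z$.

\begin{definition}
A closed set $X\subseteq L$ \emph{satisfies $(E_r)$ in $L$} if it is an open and closed subset of the zero set of $\dim L-r$ polynomials.
\end{definition}

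Adding linear equations shows that $(E_r)$ persists when $L$ is enlarged. The next lemma is a standard argument, see \cite{MK1}.

\begin{lemma}\label{lem:idem}
Let $J$ be an ideal of a ring $R$, let $x\in R$, and let $F_1,\dots,F_c\in J$ generate $J_x/J_x^2$. Then there is $F_{c+1}\in xJ^2$ such that $(F_1,\dots,F_{c+1})_x=J_x$.
\end{lemma}

\begin{proof}
The image of $J$ in $R_x/(F_1,\dots,F_c)$ equals its square, so it is generated by an idempotent. The idempotent is the image of $u/x^k$ for some $u\in J^2$. Take $F_{c+1}=xu$.
\end{proof}

We use the following theorem of Mohan Kumar \cite{MK2}, where $\mu$ denotes the minimal number of generators.

\begin{theorem}\label{theo:MK}
Let $I$ be an ideal of a polynomial ring $S$ over a field. If $\mu(I/I^2)\geq\dim S/I+2$, then $\mu(I)=\mu(I/I^2)$.
\end{theorem}

\begin{corollary}\label{cor:MK}
If $X$ satisfies $(E_r)$ in $L$ and $\dim L-r\geq\dim X+2$, then $\ara X\leq\dim L-r$.
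\end{corollary}

\begin{proof}
Set $c=\dim L-r$. There are comaximal ideals $I,I'$ with $\VV(I)=X$ such that $II'$ is generated by $c$ elements. Since $I=I^2+II'$, we have $\mu(I/I^2)\leq c$. If equality holds, apply Theorem \ref{theo:MK}. Otherwise apply Lemma \ref{lem:idem} with $x=1$.
\end{proof}

For $d\geq1$, let $N_d=\{(p^d,p^{d-1}q,\dots,q^d)\mid p,q\in\KK\}$ be the cone over the rational normal curve. In any characteristic it is the zero set of $d-1$ forms, see \cite{Ve} and \cite{RV}. A point of $N_d$ with last coordinate zero has all coordinates zero except possibly the first, and symmetrically.

We now fix the notation for homogeneous varieties; a general reference is \cite{BK}. Let $G$ be a simply connected semisimple group, with Borel subgroup $B$, maximal torus $T$, simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\omega_i$. Let $\Sigma$ be a non-empty set of nodes of the Dynkin diagram, and let $\lambda=\sum_{i\in\Sigma}\lambda_i\omega_i$ with all $\lambda_i>0$. These data give a variety $X=G/P$ of Picard rank $|\Sigma|$, a very ample line bundle $\mathcal L_\lambda$, and an embedding
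\[
X\subseteq\PP(V),\qquad V=H^0(X,\mathcal L_\lambda)^*,\qquad n=\dim V.
\]
The $B$-orbits on $X$ are the \emph{Schubert cells}, and they are affine spaces. The cell indexed by an element $w$ of the Weyl group contains a unique $T$-fixed point $[v_w]$. The vector $v_w$ spans the weight space of $V$ of weight $w\lambda$, and this weight determines the cell. The closure of the cell is the \emph{Schubert variety} $X(w)$. In any characteristic, the weights of $\langle X(w)\rangle$ are given by the Demazure character formula \cite[Section 3.3]{BK}. For example, $X(s_i)$ is a rational normal curve of degree $\lambda_i$, and its span has the weights $\lambda-e\alpha_i$ with $0\leq e\leq\lambda_i$.

We recall why, for a union $Z$ of Schubert varieties,
\begin{equation}\label{eq:linear}
\widehat X\cap\langle Z\rangle=\widehat Z.
\end{equation}
The set $X\cap\PP\langle Z\rangle$ is a union of cells. If it contains $[v_w]$, then the coordinate of weight $w\lambda$ does not vanish identically on $Z$. The open subset of $X$ where this coordinate is non-zero is contracted to $[v_w]$ by a one-parameter subgroup of $T$. Hence $[v_w]\in Z$.

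The lower bounds follow from the known \'etale argument of \cite{Ne} and \cite{BS}. Part (1) is the affine form of Varbaro's bound \cite{Va}.

\begin{proposition}\label{prop:lower}
With the notation above, the following hold.
\begin{enumerate}
\item If $|\Sigma|\geq2$, then $\ara\widehat X\geq n-3$.
\item If a prime $\ell\neq\operatorname{char}\KK$ divides all the $\lambda_i$, then $\ara\widehat X\geq n-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \'etale cohomology with coefficients in $\mathbb Z/\ell$, where $\ell\neq\operatorname{char}\KK$ is prime; see \cite[Chapter VI]{Mi}. Let $c=\ara\widehat X$. The set $U=V\setminus\widehat X$ is covered by $c$ affine open sets, so $H^i(U)=0$ for $i\geq n+c$. By Poincar\'e duality, $H^i_c(U)=0$ for $i\leq n-c$. Therefore $H^i_c(\widehat X)=0$ for $i<n-c$.

The set $\widehat X\setminus\{0\}$ is the complement of the zero section in $\mathcal L_\lambda^{-1}$. The Gysin sequence gives an exact sequence
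\[
H^2_c(\widehat X)\longrightarrow H^0(X)\xrightarrow{\ c_1(\mathcal L_\lambda)\ }H^2(X)\longrightarrow H^3_c(\widehat X).
\]
Here $H^2(X)\cong(\mathbb Z/\ell)^\Sigma$ and $c_1(\mathcal L_\lambda)=(\lambda_i)_{i\in\Sigma}$. Hence $H^3_c(\widehat X)\neq0$ in case (1), and $H^2_c(\widehat X)\neq0$ in case (2).
\end{proof}

\section{Gluing set-theoretic equations}\label{sec:gluing}

In this section we construct equations for a union from equations for its two parts. We begin with the case in which one part lies in a hypersurface. Equations of the shape $f_i+xg_i$ are also used by Barile and Terai \cite{BT} for Stanley--Reisner ideals.

\begin{lemma}\label{lem:one}
Let $X_0=\VV(x,f_1,\dots,f_c)\subseteq\Spec R$. Let $J$ be an ideal such that $\VV(J+(x))\subseteq X_0$ and $J_x/J_x^2$ is generated by elements $g_1,\dots,g_c\in J$. Then $X_0\cup\VV(J)$ is the zero set of $c+1$ elements.

If $R$ is a polynomial ring, $x$ is a linear form, and $J$, the $f_i$ and the $g_i$ are homogeneous, then these elements can be chosen homogeneous.
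\end{lemma}

\begin{proof}
A power of $f_i$ is congruent modulo $x$ to an element of $J^2$, so we may assume that $f_i\in J^2$. The elements $F_i=f_i+xg_i$ generate $J_x/J_x^2$. Take $F_{c+1}\in xJ^2$ as in Lemma \ref{lem:idem}. The zero set of $F_1,\dots,F_{c+1}$ coincides with $X_0$ on $\VV(x)$, and with $\VV(J)$ off $\VV(x)$.

In the graded case, take the $f_i$ of large degree and set $F_i=f_i+x^{k_i}g_i$, with $k_i\geq1$ chosen to make $F_i$ homogeneous. The ring $R_x/(F_1,\dots,F_c)$ is a Laurent extension of its part of degree zero. So the idempotent in Lemma \ref{lem:idem} can be chosen of degree zero.
\end{proof}

\begin{corollary}\label{cor:one}
Let $L'$ be a hyperplane of $L$ and let $X\subseteq L$ be closed. Suppose that $X\cap L'$ satisfies $(E_r)$ in $L'$, and that the conormal module of $X\setminus L'$ in $L\setminus L'$ is generated by $\dim L'-r$ elements. Then $X$ satisfies $(E_r)$ in $L$.
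\end{corollary}

\begin{proof}
Take for $X_0\subseteq L'$ a zero set of $\dim L'-r$ polynomials in which $X\cap L'$ is open and closed. Take for $J$ the ideal of the closure of $X\setminus L'$. By Lemma \ref{lem:one}, $X_0\cup X$ is a zero set of $\dim L-r$ polynomials. Its subset $X_0\setminus X$ is closed.
\end{proof}

In Lemma \ref{lem:one}, the attached piece has fewer equations than the union. In the next result, both parts and their union have the same number of equations.

\begin{theorem}\label{theo:gluing}
Let $R$ be a ring, let $c\geq1$, and consider the closed sets
\[
X_0=\VV(y,z,f_1,\dots,f_c),\qquad X_1=\VV(g_1,\dots,g_c,h_1,h_2)
\]
of $\Spec R$. Suppose that $\VV(y,z,g_1,\dots,g_c)\subseteq X_0\cap X_1$. Then $X_0\cup X_1$ is an open and closed subset of the zero set of $c+2$ elements.
\end{theorem}

\begin{proof}
Set $J=(g_1,\dots,g_c)$ and $\mathfrak w=(y,z)$. By hypothesis, each $f_i$ has a power in $J^2+\mathfrak w$, and each $h_j$ has a power in $J+\mathfrak w$. Hence, without changing $X_0$ and $X_1$, we may assume that
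\[
f_1,\dots,f_c\in J^2,\qquad h_1,h_2\in\mathfrak w.
\]

We first construct $c+2$ equations for the larger set $X_0\cup\VV(J)$. Put $F_i=f_i+yg_i$ for $i\leq c$. By Lemma \ref{lem:idem}, there is $F_{c+1}\in yJ^2$ with $(F_1,\dots,F_{c+1})_y=J_y$. With the convention $g_0=g_{c+1}=0$, define $\Phi_i=F_i+zg_{i-1}$ for $1\leq i\leq c+1$. Then
\begin{equation}\label{eq:phi}
\Phi_i\equiv yg_i+zg_{i-1}\pmod{J^2}.
\end{equation}
The right-hand sides are sums of Schmitt--Vogel type \cite{SV}. Reading them from $i=c+1$ downwards, we see that $\Phi_1,\dots,\Phi_{c+1}$ generate $J_z/J_z^2$. By Lemma \ref{lem:idem}, there is $\Phi_{c+2}\in zJ^2$ such that the ideal $Q=(\Phi_1,\dots,\Phi_{c+2})\subseteq J$ satisfies $Q_z=J_z$.

Let $\mathfrak p$ be a prime containing $z$ but not $y$. Then $J_{\mathfrak p}=(F_1,\dots,F_{c+1})_{\mathfrak p}\subseteq Q_{\mathfrak p}+zJ_{\mathfrak p}$, so $J_{\mathfrak p}=Q_{\mathfrak p}$ by Nakayama's lemma. Thus $J/Q$ is supported on $\VV(\mathfrak w)$, and there is $k$ with
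\begin{equation}\label{eq:k}
\mathfrak w^kJ\subseteq Q.
\end{equation}
Moreover $Q+\mathfrak w=(f_1,\dots,f_c)+\mathfrak w$. Hence $\VV(Q)=X_0\cup\VV(J)$.

Next we perturb the $\Phi_i$ in order to cut $\VV(J)$ down to $X_1$. Set $b_i=(-y)^{i-1}z^{c+1-i}$ for $1\leq i\leq c+1$. By \eqref{eq:phi}, the terms involving each $g_i$ cancel in $\sum b_i\Phi_i$, so
\begin{equation}\label{eq:syz}
\sum_{i=1}^{c+1}b_i\Phi_i\in J^2,\qquad\Phi_{c+2}\in J^2.
\end{equation}
The $b_i$ generate $\mathfrak w^c$, so we can write $h_1^c=\sum b_iu_i$ with $u_i\in R$. Put $N=c+2k+1$ and
\[
\Psi_i=\Phi_i+h_1^Nu_i\quad(1\leq i\leq c+1),\qquad\Psi_{c+2}=\Phi_{c+2}+h_2^N.
\]
Let $A=R/(\Psi_1,\dots,\Psi_{c+2})$ and $\mathfrak a=(h_1,h_2)A$. Then $QA\subseteq\mathfrak a^N$. Since $\mathfrak a\subseteq\mathfrak wA$, squaring \eqref{eq:k} gives
\[
\mathfrak a^{2k}J^2A\subseteq\mathfrak a^{2N}.
\]
On the other hand, in $A$ we have $h_1^{N+c}=-\sum b_i\Phi_i$ and $h_2^N=-\Phi_{c+2}$. Both elements lie in $J^2A$ by \eqref{eq:syz}. With $M=N+c+2k=2N-1$, we obtain $h_1^M,h_2^M\in\mathfrak a^{M+1}$. Therefore
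\[
\mathfrak a^{2M}\subseteq(h_1^M,h_2^M)\,\mathfrak a^M\subseteq\mathfrak a^{2M+1}.
\]
So the ideal $\mathfrak a^{2M}$ equals its square, and $\VV(\mathfrak a)$ is open and closed in $\Spec A$. Finally, since $h_1$ and $h_2$ vanish on $X_0$,
\[
\VV(\mathfrak a)=\VV(Q)\cap\VV(h_1,h_2)=X_0\cup X_1.\qedhere
\]
\end{proof}

We will apply the theorem in the following form.

\begin{definition}
Let $W$ be a subspace of $L_1$, let $X_1\subseteq L_1$ be closed, and set $c=\dim L_1-5$. The set $X_1$ is \emph{attachable along $W$} if there are polynomials $g_1,\dots,g_c,h_1,h_2$ on $L_1$, and independent linear forms $y,z$ vanishing on $W$, such that
\[
\VV(g_1,\dots,g_c,h_1,h_2)=X_1,\qquad\VV(g_1,\dots,g_c,y,z)=X_1\cap W.
\]
\end{definition}

\begin{corollary}\label{cor:two}
Let $L=L_0+L_1$ and $W=L_0\cap L_1$. Suppose that $X_0$ satisfies $(E_3)$ in $L_0$, that $X_1\subseteq L_1$ is attachable along $W$, and that $X_1\cap W\subseteq X_0$. Then $X_0\cup X_1$ satisfies $(E_3)$ in $L$.
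\end{corollary}

\begin{proof}
Extend $y,z$ to linear forms on $L$ that vanish on $L_0$, and extend the $g_i$ and $h_j$ arbitrarily. Append to the $g_i$ linear equations for $L_1$, so that there are $\dim L-5$ of them. The set $X_0$ satisfies $(E_3)$ in $\VV(y,z)$. Hence there are $\dim L-5$ polynomials $f_i$ whose zero set in $\VV(y,z)$ is a disjoint union of closed sets $X_0\sqcup X_0'$.

By Theorem \ref{theo:gluing}, $X_0\cup X_0'\cup X_1$ satisfies $(E_3)$ in $L$. Since $X_1\cap\VV(y,z)\subseteq X_0$, the set $X_0'$ is disjoint from $X_0\cup X_1$.
\end{proof}

\section{Three Segre threefolds}\label{sec:threefolds}

This section provides the pieces to be attached. For $a,b\in\KK^2$, we write $[a,b]$ for their determinant. Let $C\subseteq\KK^2\otimes\KK^2\otimes\KK^2$ be the set of tensors of rank at most one, which we call the \emph{cube}. We attach it along two adjacent faces, and then along one face.

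For the first lemma, write a tensor as a $2\times2$ matrix $\left(\begin{smallmatrix}a&b\\c&w\end{smallmatrix}\right)$ of binary linear forms.

\begin{lemma}\label{lem:twofaces}
The cube is attachable along the subspace $\{w=0\}$. In particular, $\ara C\leq5$.
\end{lemma}

\begin{proof}
Set $h_1=[a,b+c]$ and $h_2=[b+c,w]$. Let $g_1,g_2,g_3$ be the coefficients of the binary quadratic form
\[
aw-bc+h_1a^2,
\]
and let $y,z$ be the coefficients of $w$. All the $g_i$ and $h_j$ vanish on $C$.

Conversely, suppose that they all vanish at a tensor. Then $aw=bc$. By unique factorization, after possibly exchanging $b$ and $c$, we can write
\[
a=\alpha u,\quad b=\beta u,\quad c=\alpha v,\quad w=\beta v,
\]
with linear forms $u,v$ and scalars $(\alpha,\beta)\neq(0,0)$. Then $h_1=\alpha^2[u,v]$ and $h_2=\beta^2[u,v]$. Hence $u$ and $v$ are dependent, and the tensor lies in $C$.

Now suppose that $w=0$ and $g_1=g_2=g_3=0$, so that $bc=h_1a^2$. If $h_1\neq0$, then $a\neq0$, and $b,c$ are multiples of $a$ by unique factorization. This gives $h_1=0$, a contradiction. So $h_1=0$, and $h_2=0$ because $w=0$. By the first part, the tensor lies in $C$.
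\end{proof}

For the second lemma, write a tensor as a pair $(A,M)$ of $2\times2$ matrices. It lies in $C$ if and only if $A$ and $M$ are singular and linearly dependent. Set $x(M)=m_{12}-m_{21}$, and let $H$ be the hyperplane $\{x(M)=0\}$.

\begin{lemma}\label{lem:oneface}
The set $C\cap H\subseteq H$ is attachable along $\{M=0\}$. The ideal of $C\setminus H$ in the complement of $H$ is generated by four elements.
\end{lemma}

\begin{proof}
Fix $\kappa\in\KK\setminus\{0,-1\}$ and put $D=A+\kappa A^{t}$. A direct computation gives
\begin{equation}\label{eq:det}
\det D=(1+\kappa)^2\det A-\kappa\,x(A)^2.
\end{equation}
On $H$, which has dimension $7$, take $g_1=\det A$, $g_2=\det M$, $y=m_{11}$ and $z=m_{22}$. Let $h_1,h_2$ be the diagonal entries of $D\operatorname{adj}(M)D^{t}$. Clearly $\VV(g_1,g_2,y,z)=C\cap\{M=0\}$.

Suppose that $g_1=g_2=0$. Then $M=vv^{t}$ for some $v=(v_1,v_2)^t$. With $v'=(v_2,-v_1)^t$, the values of $h_1,h_2$ are the squares of the entries of $Dv'$. If $v=0$, they vanish and the tensor lies in $C$. Let $v\neq0$. By \eqref{eq:det}, $Dv'=0$ holds if and only if $A$ is symmetric and $Av'=0$. This means that $A$ is a multiple of $M$. Hence $\VV(g_1,g_2,h_1,h_2)=C\cap H$.

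Off $H$, the ideal of $C$ is generated by $\det M$ and the three distinct entries of the symmetric matrix $x(M)A-x(A)M$. Indeed, these equations define a line bundle over the smooth variety $\{\det M=0,\ x(M)\neq0\}$.
\end{proof}

For $d\geq1$, consider $2\times(d+2)$ matrices with columns $o,c_0,\dots,c_d$. Let $Y_d$ be the set of such matrices of rank at most one for which both rows of $(c_0,\dots,c_d)$ lie in $N_d$. It corresponds to the Segre product of $\PP^1$ with the projective cone over a rational normal curve. For instance, $Y_1$ is the affine cone over $\PP^1\times\PP^2$. The bilinear form $h_1$ below is the one classically used for scrolls, see \cite{RV} and \cite{BV}.

\begin{lemma}\label{lem:cone}
The set $Y_d$ is attachable along $\{c_1=\dots=c_d=0\}$.
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be the rows of $(c_0,\dots,c_d)$. As the $g_i$ we take $[o,c_0]$, together with $d-1$ equations for $\xi\in N_d$ and $d-1$ equations for $\eta\in N_d$. Their number is $(2d+4)-5$, as required. Let $y,z$ be the entries of $c_d$, and set
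\[
h_1=\sum_{e=0}^d(-1)^e\binom de\xi_{d-e}\eta_e,\qquad h_2=[o,c_d].
\]
If the $g_i$, $y$ and $z$ vanish, then $c_1=\dots=c_d=0$ and $[o,c_0]=0$. This describes the intersection of $Y_d$ with the given subspace.

If $\xi,\eta\in N_d$ correspond to the parameters $(p,q)$ and $(p',q')$, then $h_1=(qp'-pq')^d$. So $h_1=0$ if and only if $(c_0,\dots,c_d)$ has rank at most one. If this matrix is non-zero, then $c_0\neq0$ or $c_d\neq0$. In that case $[o,c_0]=[o,c_d]=0$ says that $o$ lies in its column space. Hence the $g_i$ and $h_j$ define $Y_d$.
\end{proof}

\section{Schubert cells and Veronese embeddings}\label{sec:cells}

We return to $X=G/P\subseteq\PP(V)$. The next result reduces the construction of equations to the Schubert varieties of small dimension.

\begin{proposition}\label{prop:cells}
Let $r\geq1$, and let $Z$ be a union of Schubert varieties containing all those of dimension less than $r$.
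\begin{enumerate}
\item If $\widehat Z$ satisfies $(E_r)$ in $\langle Z\rangle$, then $\widehat X$ satisfies $(E_r)$ in $V$.
\item If $\widehat Z$ is the zero set of $\dim\langle Z\rangle-r$ forms on $\langle Z\rangle$, then $\widehat X$ is the zero set of $n-r$ forms.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Lie--Kolchin theorem, there is a chain of $B$-stable subspaces from $\langle Z\rangle$ to $V$, each a hyperplane in the next. By \eqref{eq:linear}, the hypothesis is a statement about $\widehat X\cap\langle Z\rangle$. We propagate it along the chain.

Let $L'\subset L$ be consecutive members. The set $\Omega=X\cap(\PP(L)\setminus\PP(L'))$ is a union of cells. If it contains $[v_w]$, then $w\lambda$ is the weight of $L/L'$. So $\Omega$ is empty or a single cell.

In the second case $\Omega$ is not contained in $Z$, hence $\dim\Omega\geq r$. It is an affine space, closed in the affine space $\PP(L)\setminus\PP(L')$. By the Quillen--Suslin theorem, its conormal module is free, of rank $\dim L'-\dim\Omega\leq\dim L'-r$.

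Thus, in both cases, the conormal module of $(\widehat X\cap L)\setminus L'$ in $L\setminus L'$ is generated by $\dim L'-r$ homogeneous elements. Now (1) follows from Corollary \ref{cor:one}, and (2) from the graded case of Lemma \ref{lem:one}.
\end{proof}

\begin{theorem}\label{theo:veronese}
For every $G$, $\Sigma$ and $\lambda$, the cone $\widehat X$ is the zero set of $n-2$ forms. If a prime different from $\operatorname{char}\KK$ divides all the $\lambda_i$, then $\ara\widehat X=n-2$.
\end{theorem}

\begin{proof}
Let $Z$ be the union of the curves $X(s_i)$ with $i\in\Sigma$. Comparing weights, we find coordinates $t$ and $z_{i,e}$ on $\langle Z\rangle$, for $i\in\Sigma$ and $1\leq e\leq\lambda_i$, such that the cone over $X(s_i)$ is $N_{\lambda_i}$ in the coordinates $t,z_{i,1},\dots,z_{i,\lambda_i}$.

For each $i$, take $\lambda_i-1$ equations of $N_{\lambda_i}$. Add the elementary symmetric polynomials of degrees $2,\dots,|\Sigma|$ in the variables $z_{i,\lambda_i}$. The latter vanish if and only if at most one $z_{i,\lambda_i}$ is non-zero. The former imply that $z_{i,\lambda_i}=0$ forces $z_{i,e}=0$ for all $e$. So these $\dim\langle Z\rangle-2$ forms define $\widehat Z$. Apply Propositions \ref{prop:cells}(2) and \ref{prop:lower}(2).
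\end{proof}

\begin{corollary}
Let $a\geq1$ and $d\geq2$, and assume that $d$ is not a power of $\operatorname{char}\KK$. The $d$-th Veronese embedding of $\PP^a$ is the intersection of $\binom{a+d}{d}-2$ hypersurfaces, and not of fewer.
\end{corollary}

\section{Segre products and flag varieties}\label{sec:main}

We now combine the previous sections under the following hypotheses.

\begin{setup}\label{setup}
Let $X=G/P\subseteq\PP(V)$ be given by $\lambda=\sum_{i\in\Sigma}\omega_i$, where
\begin{enumerate}
\item $|\Sigma|\geq2$;
\item no two nodes of $\Sigma$ are adjacent in the Dynkin diagram;
\item no node of the diagram is adjacent to all the nodes of $\Sigma$.
\end{enumerate}
\end{setup}

These conditions hold when $\Sigma$ consists of one node in each of $m\geq2$ components of the diagram. In that case $X$ is a Segre product of $m$ varieties of Picard rank one.

The Schubert surfaces of $X$ are the $X(s_js_i)$, where $i\in\Sigma$ and either $j\in\Sigma\setminus\{i\}$ or $j$ is adjacent to $i$. We place each of them in one of the following Schubert varieties.

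\begin{lemma}\label{lem:schubert}
Assume Setup \ref{setup}.
\begin{enumerate}
\item For $\sigma\subseteq\Sigma$, the variety $X_\sigma=X(\prod_{i\in\sigma}s_i)$ is the Segre product of $|\sigma|$ lines. Its span has the weights $\lambda-\sum_{i\in\tau}\alpha_i$, for $\tau\subseteq\sigma$.
\item Let $j$ be adjacent to $i\in\Sigma$, let $k\in\Sigma$ be non-adjacent to $j$, and put $d=-\langle\alpha_i,\alpha_j^\vee\rangle$. The cone over $X(s_ks_js_i)$ is linearly isomorphic to $Y_d$. The column $o$ corresponds to the weights $\lambda$ and $\lambda-\alpha_k$, and the column $c_e$ to $\lambda-\alpha_i-e\alpha_j$ and $\lambda-\alpha_i-e\alpha_j-\alpha_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lists of weights, all of multiplicity one in the spans, come from the Demazure character formula. Let $G_i$ be the rank one subgroup of $G$ associated with $\alpha_i$, and let $v$ be a highest weight vector. Recall that $X(s_iw)=G_i\cdot X(w)$ whenever $X(s_iw)$ is larger than $X(w)$.

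The groups $G_i$ with $i\in\Sigma$ commute, and $v$ has highest weight $1$ for each of them. This gives (1).

In (2), the group $G_j$ fixes $v$, and $v_{s_i}$ is a highest weight vector of weight $d$ for $G_j$. So the cone over $X(s_js_i)$ is $\KK v\times N_d$. The group $G_k$ commutes with $G_i$ and $G_j$, and every non-zero vector of $\langle X(s_js_i)\rangle$ is a highest weight vector of weight $1$ for $G_k$. Hence $X(s_ks_js_i)$ is the Segre product of $\PP^1$ and $X(s_js_i)$.
\end{proof}

\begin{proposition}\label{prop:E3}
In Setup \ref{setup}, the cone $\widehat X$ satisfies $(E_3)$ in $V$.
\end{proposition}

\begin{proof}
Label the nodes of $\Sigma$ by $1,\dots,m$. We start from $Z=X_{\{1,2\}}$. Its cone is a quadric in $\KK^4$, so it satisfies $(E_3)$. We add Schubert threefolds $Z'$ to $Z$, one at a time, and check that $\widehat Z$ keeps satisfying $(E_3)$ in $\langle Z\rangle$.

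At each step, put $L_0=\langle Z\rangle$, $L_1=\langle Z'\rangle$ and $W=L_0\cap L_1$. By \eqref{eq:linear}, $\widehat{Z'}\cap W\subseteq\widehat Z$. We can read off $W$ from Lemma \ref{lem:schubert}. Indeed, the weights in part (1) of that lemma are extremal, so they have multiplicity one in $V$. Each of the other weights in part (2) determines the pair $(i,j)$.

First, for $k=3,\dots,m$, add $Z'=X_{\{1,2,k\}}$. Here $\widehat{Z'}$ is the cube, and $W=\langle X_{\{1,2\}}\rangle$ is the subspace $\{M=0\}$ of Lemma \ref{lem:oneface}. Let $H\subset L_1$ be the hyperplane of that lemma. By Corollary \ref{cor:two}, the set $\widehat Z\cup(\widehat{Z'}\cap H)$ satisfies $(E_3)$ in the hyperplane $L_0+H$ of $L=L_0+L_1$. Off this hyperplane, the ideal of $\widehat Z\cup\widehat{Z'}$ is generated by the four elements of Lemma \ref{lem:oneface} and the $\dim L-8$ linear equations of $L_1$. This makes $\dim(L_0+H)-3$ generators. By Corollary \ref{cor:one}, $\widehat Z\cup\widehat{Z'}$ satisfies $(E_3)$ in $L$.

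Second, for $3\leq i<j\leq m$, add $Z'=X_{\{1,i,j\}}$. Now $W=\langle X_{\{1,i\}}\rangle+\langle X_{\{1,j\}}\rangle$. Regard a tensor in $L_1$ as a matrix of linear forms, using the factor indexed by $1$ for the linear forms. Then $W=\{w=0\}$, so Lemma \ref{lem:twofaces} and Corollary \ref{cor:two} apply. After these steps, $Z$ contains $X_{\{i,k\}}$ for all $i,k\in\Sigma$.

Third, for each $i\in\Sigma$ and each node $j$ adjacent to $i$, choose $k\in\Sigma$ non-adjacent to $j$. This is possible by Setup \ref{setup}(3). Add $Z'=X(s_ks_js_i)$. Then $W=\langle X_{\{i,k\}}\rangle$ is spanned by the columns $o$ and $c_0$, so Lemma \ref{lem:cone} and Corollary \ref{cor:two} apply.

The resulting $Z$ contains all Schubert varieties of dimension at most two. The claim follows from Proposition \ref{prop:cells}(1).
\end{proof}

\begin{theorem}\label{theo:main}
In Setup \ref{setup}, and in any characteristic, $\ara\widehat X=n-3$.
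\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop:lower}(1). By Proposition \ref{prop:E3} and Corollary \ref{cor:MK}, the upper bound holds whenever
\begin{equation}\label{eq:codim}
n\geq\dim X+6.
\end{equation}

Suppose first that $\Sigma$ lies in one component of the diagram. By Setup \ref{setup}, either $|\Sigma|\geq3$ or the two nodes of $\Sigma$ are at distance at least three. So the component has rank at least four. Project $X$ to the variety of Picard rank one defined by one node of $\Sigma$. The base has dimension $d'\geq4$ and the fibre has dimension $d''\geq2$. Hence $X$ has at least $(d'+1)(d''+1)$ cells. The vectors $v_w$ of distinct cells are independent, so $n\geq\dim X+1+d'd''$, and \eqref{eq:codim} holds.

Otherwise $X$ is a Segre product of $X'\subseteq\PP^{e'}$ and $X''\subseteq\PP^{e''}$, of positive dimensions $d'$ and $d''$. Then
\[
n-\dim X-1=e'e''+(e'-d')+(e''-d'').
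\]
A factor of dimension one is a line, and a factor of dimension two is a plane or a quadric. So the right-hand side is at least $5$, unless $X$ is a product of two projective spaces or $X=\PP^1\times\PP^1\times\PP^1$. In the first case the theorem is the result of Bruns and Schw\"anzl \cite{BS}. In the second it follows from Lemma \ref{lem:twofaces}.
\end{proof}

\begin{corollary}
The following hold over any algebraically closed field.
\begin{enumerate}
\item For $m\geq2$ and $n_1,\dots,n_m\geq2$, the tensors of rank at most one in $\KK^{n_1}\otimes\cdots\otimes\KK^{n_m}$ form a variety of arithmetical rank $n_1\cdots n_m-3$.
\item For $m\geq2$ and $0<k_i<n_i$, the cone over the Segre product of the Grassmannians $\mathrm{Gr}(k_i,n_i)$, in their Pl\"ucker embeddings, has arithmetical rank $\prod_{i=1}^m\binom{n_i}{k_i}-3$.
\item Let $X\subseteq\PP^N$ be the variety of flags of subspaces of dimensions $a_1<\dots<a_m$, embedded in its span by the product of the Pl\"ucker embeddings. Assume that $m\geq2$, that $a_{i+1}-a_i\geq2$ for all $i$, and that $a_m-a_1\geq3$. Then $\ara\widehat X=N-2$.
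\end{enumerate}
\end{corollary}

By Theorem \ref{theo:veronese} and Proposition \ref{prop:lower}, whenever $|\Sigma|\geq2$ the arithmetical rank of $\widehat X$ is $n-3$ or $n-2$, and so is the least number of forms defining it. Our results leave the following points open.

\begin{question}\label{question}
Can the $n-3$ equations of Theorem \ref{theo:main} be chosen homogeneous? Does $\ara\widehat X=n-3$ hold whenever $|\Sigma|\geq2$ and the $\lambda_i$ have no common factor?
\end{question}

\end{document}
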